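\documentclass[prd,amsfonts,amssymb,amsmath,onecolumn]{revtex4}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\Rs}{\mathsf{R}}
\newcommand{\lp}{\ell_{\mathrm P}}

\begin{document}

\title{Decoherence long before backreaction in unstable relativistic stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vacuum fluctuations of a nonminimally coupled scalar field can grow exponentially, at a rate $\Omega$, in the spacetime of a relativistic star. A classical treatment of their backreaction requires that they decohere first. Gravitons have been estimated to achieve this in a time comparable to the backreaction time, and to select sufficiently narrow states only at nonzero temperature. Here we prove that the free field achieves it by itself, in a time independent of the Planck length. In any ball containing the star, the state comes within a trace distance of order $e^{-\Omega t}/\sqrt{\epsilon}$ of a mixture of fixed Gaussian states centered on classical solutions, where $\epsilon$ is the weight of the unstable mode outside the ball. The resulting time scale and the width of these states are optimal up to constants. For a massless field the loss of coherence holds on a whole future light cone, obeys an exact law, and cannot be reversed by later interactions inside the star. For a neutron star, classical initial conditions emerge after about seven $e$-folds, at zero temperature, whereas backreaction takes about ninety.
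\end{abstract}

\maketitle

\section{Introduction}

A compact star can destabilize the vacuum of a nonminimally coupled scalar field \cite{lv,lmv}. The fluctuations then grow as $e^{\Omega t}$, with $\Omega$ typically of the order of the inverse stellar radius $\Rs^{-1}$. Their energy density rivals that of the star at
\begin{equation}\label{tbr}
t_{\rm br}\sim\Omega^{-1}\ln(\Rs/\lp)\approx 89\,\Omega^{-1},
\end{equation}
where $\lp$ is the Planck length and we took $\Rs=10$ km. The later evolution, which may end in spontaneous scalarization, is usually studied with classical equations \cite{def,pani,review}. For this to be legitimate, the quantum state should have become a statistical mixture of narrow states before $t_{\rm br}$.

This question was addressed by Landulfo, Lima, Matsas, and Vanzella \cite{llmv}, who derived a perturbative master equation for the unstable mode in an environment of gravitons and stable modes. For gravitons at $T\sim1$ K they estimated that the Wigner function of any initial state turns positive at
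\begin{equation}\label{told}
t\sim\Omega^{-1}\ln\left[(\Rs/\lp)^2\,\Omega/k_{\rm B}T\right]\sim160\,\Omega^{-1}.
\end{equation}
(Their diffusion term begins to affect the vacuum at about half this time.) The selected ``pointer states'' carry fluctuations with $10^{-7}$ of the stellar energy density. Two limitations remain. The times (\ref{tbr}) and (\ref{told}) contain the same large logarithm, so decoherence is not parametrically faster than backreaction. Moreover, at $T=0$ the fluctuations in the pointer states are as energetic as the star, and no classical initial conditions are obtained. To our knowledge these estimates have not been improved. Recent related work concerns the quantization of the stellar modes as resonances \cite{fr} and the decoherence of superradiant clouds by graviton emission \cite{fotz}.

Here we remove both limitations. Since the classical equations are causal, they need initial data only in a bounded region in order to predict what happens to the star over a finite time. We therefore study the state of the \emph{whole field in a region}, whereas Ref.~\cite{llmv} studies one mode extended over all space. The tail of the unstable mode lies outside the region and keeps a record of its amplitude, and no small coupling constant limits the quality of this record. We obtain a nonperturbative bound on the distance to a classical mixture, Eq.~(\ref{ball}), and a matching lower bound, Eq.~(\ref{lower}). For massless fields we also obtain an exact decoherence law, Eq.~(\ref{law}), and a bound which holds at all later times in the presence of interactions, Eq.~(\ref{interacting}).

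Several of the ideas we use are well established. Squeezing produces classical correlations \cite{squeeze}. Instabilities make the entropy of subsystems grow linearly \cite{zp,entropy}, and bounded regions of an amplified free field are in mixed states \cite{mv}. The role of records is central to quantum Darwinism \cite{darwin}, conditioning on an outgoing field is standard in quantum optics \cite{wd}, and coherent states are known to be pointer states for fields in a medium \cite{az}. That escaped massless radiation is lost to a future light cone was stressed by Buchholz and Roberts \cite{br}. What we add is the construction of the mixture for the full continuum field around an unstable star, with explicit and optimal bounds.

Section~\ref{sec:field} collects the properties of the unstable field. In Sec.~\ref{sec:records} we show that a record outside a region forces the state inside it to become a classical mixture. In Sec.~\ref{sec:decoherence} we construct the records, prove optimality, and draw the consequences for backreaction. Section~\ref{sec:final} contains our conclusions, and two technical arguments are given in the appendixes. We set $\hbar=c=1$.

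\section{The unstable field}
\label{sec:field}

We consider a smooth, static, spherically symmetric star,
\begin{equation}
ds^2=-f(\chi)(dt^2-d\chi^2)+r(\chi)^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad \chi\ge0.
\end{equation}
For $\chi\ge\chi_*$ the metric is Schwarzschild with mass $M$, and $r(\chi_*)=\Rs>2GM$. The equation $(-\nabla^a\nabla_a+m^2+\xi R)\phi=0$ takes the form $\partial_t^2\phi+A\phi=0$, where $A$ is an elliptic operator, self-adjoint for the product $(a,b)\equiv\int \bar a b\,r^2\sin\theta\,d\chi d\theta d\varphi$. On functions $k(\chi)Y_{00}/r$ it acts as $k\mapsto-k''+Vk$, with $V$ bounded. Outside the star,
\begin{equation}\label{V}
V=\left(1-\frac{2GM}{r}\right)\left(m^2+\frac{2GM}{r^3}\right),\qquad 0\le V\le m^2+\frac1{4\Rs^2}.
\end{equation}

As in Ref.~\cite{llmv}, we suppose that there is exactly one unstable mode,
\begin{equation}
AF=-\Omega^2F,\qquad F=\psi(\chi)Y_{00}/r,\qquad (F,F)=1,
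\end{equation}
with $\psi>0$ for $\chi>0$. Let $A_\s\ge0$ be the part of $A$ orthogonal to $F$. Its powers are defined to vanish on $F$. We assume that zero is not an eigenvalue of $A$ and that $(a,A_\s^{-1/2}a)<\infty$ for every test function $a$, which is the condition for the vacuum of the stable modes to exist.

The field operator is
\begin{equation}\label{field}
\hat\phi=\hat v\,h_++\hat u\,h_-+\hat\phi_\s,\qquad h_\pm\equiv e^{\pm\Omega t}F,\qquad[\hat u,\hat v]=\frac{i}{2\Omega},
\end{equation}
where the stable part $\hat\phi_\s$ commutes with $\hat u$ and $\hat v$. We write $\hat\phi(t,a)\equiv(a,\hat\phi(t,\cdot))$ and $\hat\pi\equiv\partial_t\hat\phi$, so that $[\hat\phi(t,a),\hat\pi(t,b)]=i(a,b)$ for real $a,b$. The vacuum $\ket0=\ket{0_{\rm u}}\otimes\ket{0_\s}$ of Ref.~\cite{llmv} is the Gaussian state with
\begin{equation}\label{vac}
\langle\hat u^2\rangle=\langle\hat v^2\rangle=\frac1{4\Omega},\qquad
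\langle\hat\phi_\s(t,a)^2\rangle=\tfrac12(a,A_\s^{-1/2}a),\qquad
\langle\hat\pi_\s(t,a)^2\rangle=\tfrac12(a,A_\s^{1/2}a),
\end{equation}
and no symmetrized equal-time correlations among these four operators. The state $\ket{0_\s}$ is stationary. We shall often use the inequality
\begin{equation}\label{amgm}
A_\s^{1/2}\le\frac{A+\Omega^2}{2\Omega}.
\end{equation}
It holds because both sides vanish on $F$ and $2\Omega\sqrt\lambda\le\lambda+\Omega^2$ for $\lambda\ge0$.

Our bounds will be expressed through
\begin{equation}
\epsilon(L)\equiv\int_L^\infty\psi^2d\chi,\qquad K^2\equiv\Omega^2+m^2+\frac1{4\Rs^2}.
\end{equation}
Outside the star $\psi$ is positive, convex, and square integrable. Hence $\gamma\equiv-\psi'/\psi$ is positive and finite, and it obeys $\gamma'=\gamma^2-\Omega^2-V$. If $\gamma(\chi)^2$ exceeded the supremum of $\Omega^2+V$ over $[\chi,\infty)$, then $\gamma$ would blow up at a finite radius. If it were below the infimum, $\gamma$ would become negative. Therefore, for $\chi\ge\chi_*$,
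\begin{equation}\label{tail}
\Omega\le\gamma\le K,\qquad\gamma(\infty)=\sqrt{\Omega^2+m^2}<K,\qquad\frac{\psi^2}{2K}<\epsilon\le\frac{\psi^2}{2\Omega}.
\end{equation}
For $m=0$ and $L\ge\chi_*$, integrating the equation for $\gamma$ gives $2\Omega\int_L^\infty(\gamma-\Omega)d\chi\le\int_L^\infty Vd\chi\le GM/\Rs^2$. Thus $C\equiv\lim_{\chi\to\infty}e^{\Omega\chi}\psi$ is finite and positive, and
\begin{equation}\label{epsinf}
\epsilon_\infty\equiv\lim_{\chi\to\infty}e^{2\Omega\chi}\epsilon(\chi)=\frac{C^2}{2\Omega}\ \ge\ e^{-GM/(\Omega\Rs^2)}\,e^{2\Omega L}\epsilon(L).
\end{equation}

\section{Free field evolution and the role of records}
\label{sec:records}

The Hermitian operators linear in the creation and annihilation operators form a real Hilbert space with norm $\|\hat X\|_0\equiv\bra0\hat X^2\ket0^{1/2}$. Their commutators are numbers, and $|[\hat X,\hat Y]|\le2\|\hat X\|_0\|\hat Y\|_0$. For an open spacetime region $\mathcal O$, let $\mathcal L(\mathcal O)$ be the closed span of the fields smeared in $\mathcal O$. Let $\mathcal A(\mathcal O)$ be the algebra generated by the $e^{i\hat X}$ with $\hat X\in\mathcal L(\mathcal O)$.

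Given an initial density matrix $\hat\varrho$ with free evolution $\hat\varrho(t)$, we denote by $\omega_t$ the restriction of $\hat\varrho(t)$ to $\mathcal A(\mathcal O)$. It describes all measurements in the region obtained by translating $\mathcal O$ a time $t$ to the future. States will be compared through the trace distance
\begin{equation}
D(\omega,\omega')\equiv\tfrac12\sup\{|\omega(\hat B)-\omega'(\hat B)|:\ \hat B\in\mathcal A(\mathcal O),\ \|\hat B\|\le1\}.
\end{equation}

We call a \emph{record} for $\mathcal O$ an operator
\begin{equation}\label{record}
\hat Z=\hat y+\hat n,\qquad \hat y\equiv\hat v+c\,\hat u,
\end{equation}
that commutes with all of $\mathcal L(\mathcal O)$. Here $c$ is a real number and $\hat n$ is a linear operator of the stable sector. Its norm $\nu\equiv\|\hat n\|_0$ measures the noise of the record.

Suppose that a record exists, and define the unitary
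\begin{equation}
\hat U\equiv\exp(-2i\Omega\,\hat u\,\hat n),
\end{equation}
which has the form of von Neumann's measurement coupling. Write $\hat X\in\mathcal L(\mathcal O)$ as $\hat X=\alpha\hat y+\beta\hat u+\hat X_\s$. The condition $[\hat Z,\hat X]=0$ reads $[\hat n,\hat X_\s]=i\beta/2\Omega$. Consequently
\begin{equation*}
\hat U^\dagger\hat y\hat U=\hat y-\hat n,\qquad\hat U^\dagger\hat u\hat U=\hat u,\qquad\hat U^\dagger\hat X_\s\hat U=\hat X_\s-\beta\hat u .
\end{equation*}
The terms in $\hat u$ cancel, leaving $\hat U^\dagger\hat X\hat U=\alpha\hat y+\hat X_\s-\alpha\hat n$. In terms of the field,
\begin{equation}\label{key}
\hat U^\dagger\hat\phi(x)\hat U=\hat y\,h_+(x)+\hat\eta(x),\qquad\hat\eta\equiv\hat\phi_\s-\hat n\,h_+,\qquad x\in\mathcal O.
\end{equation}
The operator $\hat y$ commutes with everything on the right-hand side, and $\hat\eta$ acts on the stable sector only. In particular, $\hat\eta$ obeys the same field equation and commutation relations in $\mathcal O$ as $\hat\phi$.

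Let $\omega_t^{\rm cl}$ be the restriction of $\hat U\hat\varrho(t)\hat U^\dagger$ to $\mathcal A(\mathcal O)$. In the representation $\hat y\ket z=z\ket z$, write $\bra z\hat\varrho(t)\ket z=P_t(z)\hat\varrho_\s(t,z)$. Here $P_t$ is the probability density of $\hat y$, and $\hat\varrho_\s(t,z)$ is a density matrix of the stable modes. For a test function $j$ supported in $\mathcal O$, Eq.~(\ref{key}) gives
\begin{equation}\label{mixture}
\omega^{\rm cl}_t\big(e^{i\hat\phi(j)}\big)=\int dz\,P_t(z)\,e^{izh_+(j)}\,\tr\big[\hat\varrho_\s(t,z)e^{i\hat\eta(j)}\big].
\end{equation}
This is an exact statistical mixture. In each component the field is the classical solution $zh_+$ plus the fluctuation $\hat\eta$.

It remains to compare $\omega_t^{\rm cl}$ with the true state. If $\Psi$ is a purification of $\hat\varrho(t)$, the trace distance between $\Psi$ and $\hat U\Psi$ is at most $\|(\hat U-1)\Psi\|\le2\Omega\|\hat u\hat n\Psi\|$. Restriction cannot increase this distance, so
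\begin{equation}\label{general}
D(\omega_t,\omega_t^{\rm cl})\le2\Omega\big(\tr[\hat\varrho(t)\hat u^2\hat n^2]\big)^{1/2}
\le4\Omega\nu\,e^{-\Omega t}\big(\tr[\hat\varrho\,\hat u^2(\hat N_\s+1)]\big)^{1/2}.
\end{equation}
In the last step we used that $\hat u$ evolves into $e^{-\Omega t}\hat u$ and that $\hat n^2\le4\nu^2(\hat N_\s+1)$, where $\hat N_\s$ is the conserved number of stable quanta. The same inequality bounds the mean square of $\hat\eta(j)$ by $4\|\hat\eta(j)\|_0^2\,\tr[\hat\varrho(\hat N_\s+1)]$ at all times. Thus every initial state for which these moments are finite approaches, exponentially fast, a mixture of classical solutions dressed with unamplified fluctuations. The state need not be Gaussian, and its two sectors may be entangled.

For the initial states used in Ref.~\cite{llmv},
\begin{equation}\label{product}
\hat\varrho=\hat\varrho_{\rm u}\otimes\ket{0_\s}\bra{0_\s},\qquad s^2\equiv4\Omega\,\tr(\hat\varrho_{\rm u}\hat u^2),
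\end{equation}
the result is simpler. The components of the mixture are then the Gaussian pointer states
\begin{equation}\label{pointer}
\omega^z\big(e^{i\hat\phi(j)}\big)\equiv\exp\Big[izh_+(j)-\tfrac12\|\hat\eta(j)\|_0^2\Big],
\end{equation}
which depend neither on $t$ nor on $\hat\varrho_{\rm u}$. The first inequality in Eq.~(\ref{general}) becomes
\begin{equation}\label{basic}
D\Big(\omega_t,\int dz\,P_t(z)\,\omega^z\Big)\le s\sqrt\Omega\,\nu\,e^{-\Omega t}.
\end{equation}
For the vacuum, $s=1$.

\section{Decoherence and classical initial conditions}
\label{sec:decoherence}

\subsection{Bounded regions}
\label{sec:ball}

Take $\mathcal O=\mathcal D_L\equiv\{|t|+\chi<L\}$ with $L\ge\chi_*$. Then $\omega_t$ is the state of the field and its momentum in the ball $\chi<L$ at time $t$. Let $g$ be a real test function supported in $\chi>L$ with $(g,F)=1$. By causality,
\begin{equation}
\hat Z=\hat\pi(0,g)/\Omega=\hat v-\hat u+\hat\pi_\s(0,g)/\Omega
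\end{equation}
is a record. By Eqs.~(\ref{vac}) and (\ref{amgm}), its noise satisfies $\nu^2\le(g,(A+\Omega^2)g)/4\Omega^3$.

For $g=b(\chi)F$, an integration by parts gives $(g,(A+\Omega^2)g)=\int b'^2\psi^2d\chi$. Choose $b=\max(\chi-L,0)/\mathcal N$. The normalization of $g$ and Eq.~(\ref{tail}) give
\begin{equation*}
\mathcal N=\int_L^\infty(\chi-L)\psi^2d\chi=\int_L^\infty\epsilon\,d\chi>\frac{\epsilon(L)}{2K},
\end{equation*}
so that $\int b'^2\psi^2d\chi=\epsilon(L)/\mathcal N^2<4K^2/\epsilon(L)$. The inequality is strict, and therefore survives the approximation of $g$, in the Sobolev norm $H^1$, by a test function supported in $\chi>L$. We have thus found a record with
\begin{equation}\label{nuball}
\nu^2\le\frac{K^2}{\Omega^3\epsilon(L)}.
\end{equation}
Inserting it into Eq.~(\ref{basic}), we arrive at our main bound. For every $m\ge0$, every $L\ge\chi_*$, every initial state (\ref{product}), and all $t$,
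\begin{equation}\label{ball}
\boxed{\ D\Big(\omega_t,\int dz\,P_t(z)\,\omega^z\Big)\le s\,\frac K\Omega\,\frac{e^{-\Omega t}}{\sqrt{\epsilon(L)}}\ }
\end{equation}

Correlated initial states are covered by Eqs.~(\ref{general}) and (\ref{nuball}), with pointer states that may contain stable quanta. For $m=0$ these quanta leave the ball. We prove in Appendix~\ref{app:states} that the left-hand side of Eq.~(\ref{ball}) then tends to zero for \emph{every} density matrix on the Fock space, with the same states $\omega^z$.

\subsection{Optimality of the time scale and of the width}

Fix a real test function $a$ supported in the star with $(a,F)=1$, and let $\hat Q\equiv\hat\phi(0,a)$ be the local amplitude. In the evolved vacuum its variance grows as $e^{2\Omega t}/4\Omega$. In each pointer state it has the constant value
\begin{equation}\label{width}
\|\hat\phi_\s(0,a)\|_0^2+\nu^2\le\|\hat\phi_\s(0,a)\|_0^2+\frac{K^2}{\Omega^3\epsilon(L)}.
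\end{equation}
We now ask whether other pointer states could appear much earlier or be much narrower. We exclude this by exhibiting an observable in the ball which detects coherence between different amplitudes.

Let $L\ge\chi_*+1/K$. Choose a smooth $0\le\vartheta(\chi)\le1$, equal to one for $\chi\le L-1/K$ and supported in $\chi<L$, with $|\vartheta'|\le2K$ and $|\vartheta''|\le6K^2$. (A slightly compressed and smoothed quintic step will do.) The operator
\begin{equation}
\hat W\equiv-\frac{\hat\pi(0,\vartheta F)}{2\Omega}-\frac{\hat\phi(0,A\vartheta F)}{2\Omega^2}=(\vartheta F,F)\,\hat u+\hat w
\end{equation}
belongs to $\mathcal L(\mathcal D_L)$ and does not contain $\hat v$. By Eqs.~(\ref{vac}) and (\ref{amgm}), its stable part obeys
\begin{equation*}
\|\hat w\|_0^2=\frac{(\vartheta F,A_\s^{1/2}(A+\Omega^2)\vartheta F)}{8\Omega^4}
\le\frac1{16\Omega^5}\int(\vartheta''\psi+2\vartheta'\psi')^2d\chi .
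\end{equation*}
By Eq.~(\ref{tail}) the integrand is at most $100K^4\psi^2$, and $\epsilon(L-1/K)\le e^2\epsilon(L)$. The integral is therefore at most $100(e^2-1)K^4\epsilon(L)<640K^4\epsilon(L)$. In the evolved vacuum this gives
\begin{equation}
\omega_t(\hat W^2)\le\frac{\Gamma}{4\Omega},\qquad\Gamma\equiv e^{-2\Omega t}+160\,(K/\Omega)^4\epsilon(L).
\end{equation}

For $d>0$, consider the unitary $\hat B=e^{2i\Omega d\hat W}$. Since $\omega_t$ is Gaussian, $\omega_t(\hat B)\ge e^{-\Omega d^2\Gamma/2}$. On the other hand, $[\hat Q,\hat W]=-i/2\Omega$, so $d\,\hat B=[\hat Q-q,\hat B]$ for any number $q$. Taking $q$ to be the mean of $\hat Q$ and using the Schwarz inequality, we find $|\langle\hat B\rangle|\le2\Delta Q/d$ in any state, where $\Delta Q$ is the standard deviation.

Now let $\omega'$ be any mixture whose components have, on average, a variance of $\hat Q$ at most $\sigma^2$. Then $|\omega'(\hat B)|\le2\sigma/d$. If $D(\omega_t,\omega')\le1/8$, the choice $d=8\sigma$ yields $e^{-32\Omega\sigma^2\Gamma}\le1/2$. Since $32/\ln2<47$, every such mixture satisfies
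\begin{equation}\label{lower}
\boxed{\ \sigma^2\ge\frac{1}{47\,\Omega\,\big[e^{-2\Omega t}+160\,(K/\Omega)^4\epsilon(L)\big]}\ }
\end{equation}

At late times this matches Eq.~(\ref{width}) up to a factor independent of $L$. It also fixes the time scale. Call $t_{\rm d}$ the first time at which the evolved vacuum is within distance $1/8$ of a mixture with $\sigma^2\le\delta\,e^{2\Omega t}/4\Omega$, for a fixed $\delta\le1/25$. Equation~(\ref{lower}) requires $160(K/\Omega)^4\epsilon(L)e^{2\Omega t_{\rm d}}\ge1$. Conversely, Eqs.~(\ref{ball}) and (\ref{width}) provide such a mixture once $\epsilon(L)e^{2\Omega t}$ exceeds a constant. Hence
\begin{equation}\label{td}
t_{\rm d}=\frac1{2\Omega}\ln\frac1{\epsilon(L)}+O(\Omega^{-1}),
\end{equation}
with a remainder bounded uniformly in $L$. By Eq.~(\ref{tail}), the boundary of the classical region advances with asymptotic speed $\Omega/\sqrt{\Omega^2+m^2}$.

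\subsection{The future light cone}
\label{sec:cone}

For $m=0$ that speed is the speed of light, and the record can be placed at null infinity, from where it never returns. Take $\mathcal O=\mathcal C\equiv\{t>\chi\}$. Now $\omega_t$ describes the entire future of the event at the center of the star at time $t$. The growing amplitude itself belongs to $\mathcal L(\mathcal C)$, because $e^{-\Omega t'}\hat\pi(t',a)/\Omega\to\hat v$ in the norm $\|\cdot\|_0$ as $t'\to\infty$.

In Appendix~\ref{app:cone} we construct a record $\hat Z=\hat v+\hat n$ for $\mathcal C$ and an operator $\hat W=\hat u+\hat w\in\mathcal L(\mathcal C)$, with $\hat w$ in the stable sector, such that
\begin{equation}\label{optimal}
\|\hat n\|_0^2\le\frac1{4\Omega\epsilon_\infty},\qquad\|\hat w\|_0^2\le\frac{\epsilon_\infty}{4\Omega}.
\end{equation}
Any record must commute with $\hat W$, which requires $1/2\Omega=|[\hat w,\hat n]|\le2\|\hat w\|_0\|\hat n\|_0$. Hence both relations (\ref{optimal}) are equalities, and no record is less noisy. For the states (\ref{product}), Eq.~(\ref{basic}) gives
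\begin{equation}\label{cone}
D\Big(\omega_t,\int dz\,P_t(z)\,\omega^z\Big)\le\frac{s\,e^{-\Omega t}}{2\sqrt{\epsilon_\infty}}
\end{equation}
on the whole cone.

For the vacuum we can say exactly how much of the fluctuation is still quantum. Let $\mathcal V(t)$ be the infimum of the mean variance of $\hat v$ over all exact decompositions $\omega_t=\int d\mu(\lambda)\,\omega_\lambda$ into regular states on $\mathcal A(\mathcal C)$. For density matrices, this convex roof is one quarter of the quantum Fisher information \cite{roof}. See Ref.~\cite{fisher} for the relation of that quantity to decoherence and for its use in spacetime regions.

In each component the uncertainty relation gives $(\Delta v)_\lambda^2\,\omega_\lambda(\hat W^2)\ge1/16\Omega^2$. We take the square root, average over $\lambda$, and apply the Schwarz inequality. Since $\omega_t(\hat W^2)=(e^{-2\Omega t}+\epsilon_\infty)/4\Omega$, the result is
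\begin{equation}\label{rooflower}
\mathcal V(t)\ge\frac1{4\Omega(e^{-2\Omega t}+\epsilon_\infty)}.
\end{equation}

To attain this value we condition on the record. For $\hat X\in\mathcal L(\mathcal C)$, set $\beta_X\equiv\langle\hat X\hat Z\rangle_t/\langle\hat Z^2\rangle_t$ and $\hat X^\perp\equiv\hat X-\beta_X\hat Z$, with averages taken in the evolved vacuum. The linear map $\hat X\mapsto\hat X^\perp$ preserves commutators. Therefore $e^{i\hat X}\mapsto e^{iz\beta_X}\langle e^{i\hat X^\perp}\rangle_t$ defines a state for each real $z$. Because $\hat X^\perp$ and $\hat Z$ are commuting, uncorrelated, and jointly Gaussian, averaging these states over the distribution of $\hat Z$ reproduces $\omega_t$ exactly. In each of them the variance of $\hat v$ is $(\langle\hat v^2\rangle_t^{-1}+\nu^{-2})^{-1}$, which is the right-hand side of Eq.~(\ref{rooflower}). The quantum fraction of the variance is thus
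\begin{equation}\label{law}
\boxed{\ \frac{\mathcal V(t)}{\langle\hat v^2\rangle_t}=\frac1{1+\epsilon_\infty e^{2\Omega t}}\ }
\end{equation}
This law holds at all times. The equation of state, the compactness, and the coupling $\xi$ enter only through $\Omega$ and $\epsilon_\infty$.

\subsection{Energy of the pointer states and comparison with the backreaction time}

The two-point function of $\hat\eta$ in $\mathcal O$ is
\begin{equation*}
\langle\hat\eta(x)\hat\eta(x')\rangle=\langle\hat\phi_\s(x)\hat\phi_\s(x')\rangle-h_+(x)\zeta(x')-\overline{\zeta(x)}h_+(x')+\nu^2h_+(x)h_+(x'),
\end{equation*}
where $\zeta(x)\equiv\bra{0_\s}\hat n\hat\phi_\s(x)\ket{0_\s}$. The distribution $\zeta$ solves the field equation and contains frequencies of one sign only. Its wave front set therefore lies in one half of the null cone, and that of $\bar\zeta$ lies in the other \cite{hormander}. But $\zeta-\bar\zeta=[\hat n,\hat\phi_\s]=i(h_--ch_+)/2\Omega$ is smooth in $\mathcal O$, so $\zeta$ is smooth there.

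The pointer states thus have the same short-distance singularity as the vacuum, and are renormalized by the same subtraction. As $\hat\eta$ has zero mean,
\begin{equation}\label{stress}
\omega^z(\hat T_{ab})=T_{ab}[zh_+]+\tau_{ab}.
\end{equation}
The first term is the classical energy-momentum tensor. The smooth tensor $\tau_{ab}$ is independent of $z$, of the initial state, and of the time $t$ labeling $\omega_t$. All the amplification is in the classical term, through the spreading of $P_t$.

To compare orders of magnitude, take $m=0$, $\Omega\Rs=1$, $\Rs=10$ km, and the vacuum as the initial state. Consider a ball which contains the star and $99\%$ of the mode. Equation~(\ref{ball}) reads $D\le11.2\,e^{-\Omega t}$, so that
\begin{equation}
D<10^{-2}\quad\text{for}\quad t\ge7.1\,\Omega^{-1}.
\end{equation}
At that time the field carries a fraction $(\lp/\Rs)^2e^{2\Omega t}\lesssim10^{-71}$ of the stellar energy density $\rho$.

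Reference~\cite{llmv} assigns to a pointer state of variance $\sigma^2$ the fluctuation energy density $\rho_{\rm qf}\sim\sigma^2\Omega^2/\Rs^3$. With the same estimate, Eq.~(\ref{width}) gives
\begin{equation}
\frac{\rho_{\rm qf}}\rho\sim\frac1{\epsilon(L)}\Big(\frac\lp\Rs\Big)^2\sim10^{-76}
\end{equation}
at zero temperature. The values found there are $10^{-7}$ at $1$ K and of order unity at $T=0$. One may also wait longer and enlarge the ball. At $t=t_{\rm br}/2$, for instance, the choice $\epsilon(L)=10^{-20}$ gives $D<10^{-9}$ and $\rho_{\rm qf}/\rho\sim10^{-58}$.

\subsection{Interactions}

Finally, we ask whether the nonlinear stage could restore the coherence. Let $m=0$, and let the initial state be of the form (\ref{product}). Couple the field to itself and to any other quantum system, such as the stellar fluid, initially uncorrelated with it. We assume that the interaction-picture Hamiltonian $\hat H_{\rm I}(t)$ is bounded and strongly continuous, and that it involves the field only in the ball $\chi<L$ at time $t$. It may be arbitrarily strong and nonlinear. Let $\hat S(t,t')$ be its propagator.

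Fix $t_0>0$. Let $\mathcal M$ be the von Neumann algebra generated by the other system and by the field in the cone $t-\chi>t_0-L$. For $t\ge t_0$ the ball lies in this cone, so $\hat H_{\rm I}(t)\in\mathcal M$. By the Dyson series, $\hat S(t,t_0)\in\mathcal M$ as well. The expectation value at time $t$ of any $\hat B\in\mathcal M$ is therefore that of another element of $\mathcal M$, namely $\hat S(t,t_0)^\dagger\hat B\hat S(t,t_0)$, in the state reached at $t_0$.

We make two replacements in that state. First we drop $\hat S(t_0,0)$. By Duhamel's formula this costs a trace distance of at most $\int_0^{t_0}\langle\hat H_{\rm I}(t')^2\rangle^{1/2}dt'$, with the average taken in the initial state. Then we apply the unitary $\hat U$ of the cone. The cost is given by Eq.~(\ref{cone}), which was derived for the full density matrices and so applies to $\mathcal M$. By Eq.~(\ref{key}), all of $\hat U^\dagger\mathcal M\hat U$ commutes with $\hat y$. The Dyson series then acts separately for each value $z$, with $\hat\phi$ replaced by $zh_++\hat\eta$.

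Hence, at every $t\ge t_0$, the joint state of the other system and of the field in $\chi<L+t-t_0$ is close to a mixture, with fixed weights, of pointer states each evolved from $t_0$ with the full interaction. The distance obeys
\begin{equation}\label{interacting}
D\le\frac{s\,e^{-\Omega(t_0-L)}}{2\sqrt{\epsilon_\infty}}+\int_0^{t_0}\langle\hat H_{\rm I}(t')^2\rangle^{1/2}dt' .
\end{equation}
The right-hand side depends neither on $t$ nor on the interaction after $t_0$.

\section{Conclusions and final remarks}
\label{sec:final}

We have shown that the unstable field of a relativistic star supplies its own classical initial conditions. In any ball containing the star, its state approaches a mixture of classical solutions dressed with unamplified fluctuations. This takes the time (\ref{td}), which contains neither the Planck length nor a temperature, so that $t_{\rm d}/t_{\rm br}\to0$ as $\lp/\Rs\to0$. For massless fields the process follows the exact law (\ref{law}) and is irreversible in the sense of Eq.~(\ref{interacting}).

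There is no conflict with Ref.~\cite{llmv}. In the free theory an unstable mode that starts in a pure state, regarded as extended over all space, stays pure. What we find is that its coherence can be detected only by measurements extending beyond an outgoing front. For the same reason our bounds must depend on the initial state, although the decoherence time does so only through $\ln s$.

Two questions lie outside our analysis. The gravitational interaction is neither bounded nor confined to a ball, so Eq.~(\ref{interacting}) is not a statement about quantum gravity. Also, we have not proved that each pointer state follows the nonlinear classical equations through saturation. Our results concern the initial conditions for those equations, which are established while the field is still a test field to extremely high accuracy.

\appendix

\section{Arbitrary initial states}
\label{app:states}

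Let $m=0$ and $\mathcal O=\mathcal D_L$. We show that the left-hand side of Eq.~(\ref{ball}) tends to zero for every density matrix $\hat\varrho$.

Both states in that equation depend linearly on $\hat\varrho$, and continuously in the trace norm, uniformly in $t$. It is therefore enough to treat the dense set of vectors $\Psi=\sum_i\Phi_i\otimes\Xi_i$ with finitely many terms. Here $\Phi_i$ is a Schwartz wave function of the unstable mode. Each $\Xi_i$ is obtained from $\ket{0_\s}$ by finitely many creation operators $\hat a^\dagger(k)$, where $k$ has spectral support in a compact subset of $(0,\infty)$. Time evolution replaces $k$ by $k_t=e^{-itA_\s^{1/2}}k$.

The radial potential of each partial wave is integrable at infinity, so the spectrum of $A$ in $(0,\infty)$ is absolutely continuous \cite{weidmann}. By the Riemann-Lebesgue lemma, $k_t\to0$ weakly. The operators $\hat a(k_t)$ and $\hat a^\dagger(k_t)$ are linear combinations of fields $\hat\phi(0,b_t)$ and $\hat\pi(0,b_t)$, where $b_t$ is the real or imaginary part of $A_\s^{\pm1/4}k_t$. Each $b_t$ tends weakly to zero, and $A^nb_t$ stays bounded for every $n$. By elliptic regularity and Rellich's theorem, $b_t\to0$ with all derivatives on compact sets.

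Let $\vartheta$ be a test function equal to one on the ball. With $g$ as in Sec.~\ref{sec:ball}, put $b_t'\equiv\vartheta b_t-(F,\vartheta b_t)g$. This function is orthogonal to $F$, agrees with $b_t$ on the ball, and tends to zero as a test function. The fields smeared with $b_t'$ thus lie in the stable sector, and have the same commutators with $\mathcal A(\mathcal D_L)$ as those smeared with $b_t$. Their norms $\|\cdot\|_0$ tend to zero, because $A_\s^{\pm1/4}$ are continuous on test functions by the closed graph theorem.

It follows that the matrix elements of $[\hat B,\hat a(k_t)]$ and $[\hat B,\hat a^\dagger(k_t)]$ tend to zero between vectors of bounded norm with a bounded number of stable quanta. The convergence is uniform over $\hat B\in\mathcal A(\mathcal D_L)$ with $\|\hat B\|\le1$. In a matrix element of $\hat B$ we may then move all annihilation operators to the right, and the remaining creation operators to the left. This gives, uniformly in $\hat B$,
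\begin{equation*}
\bra{\Phi_i(t),\Xi_i(t)}\hat B\ket{\Phi_j(t),\Xi_j(t)}=\langle\Xi_i|\Xi_j\rangle\,\bra{\Phi_i(t),0_\s}\hat B\ket{\Phi_j(t),0_\s}+o(1).
\end{equation*}
Hence $\omega_t$ approaches in trace distance the state evolved from $(\tr_\s\hat\varrho)\otimes\ket{0_\s}\bra{0_\s}$. That state has the same $P_t$ and satisfies Eq.~(\ref{ball}), which completes the proof.

\section{The optimal operators for the light cone}
\label{app:cone}

Here we prove Eq.~(\ref{optimal}), for $m=0$ and in units with $\Omega=1$. For a function $k(x)$ on the real line, define
\begin{equation*}
[k]^2\equiv\int\frac{dp}{2\pi}|p|\,|\tilde k(p)|^2,\qquad k_T\equiv k(\chi-T)Y_{00}/r,
\end{equation*}
where $\tilde k$ is the Fourier transform and $T$ now denotes a large time. We shall use that a bounded sequence in a Hilbert space has a weakly convergent subsequence. Such limits do not increase the norm, stay in closed subspaces, and preserve commutators with a fixed linear operator.

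\emph{Far-zone variances.} In the variable $x=\chi-T$ the radial operator is $-\partial_x^2+V(x+T)$, which we extend by zero to $x<-T$. On test functions it converges to $-\partial_x^2$ as $T\to\infty$. By the resolvent identity it converges in the strong resolvent sense, and so its bounded continuous functions converge strongly \cite{rs}. Apply this to $\max(\lambda,0)^{1/2}/(1+\lambda^2)$ and $\max(\lambda,0)^{3/2}/(1+\lambda^2)$, evaluated on the vectors $(A+i)k_T$. For $k\in H^2(\mathbb R)$ vanishing to the left of some point, we obtain
\begin{equation}\label{far}
\|\hat\pi_\s(T,k_T)\|_0^2\to\tfrac12[k]^2,\qquad\|\hat\phi_\s(T,Ak_T)\|_0^2\to\tfrac12[k']^2.
\end{equation}
The same holds if $k$ is replaced by $T$-dependent profiles which vanish to the left of a fixed point and converge to $k$ in $H^2$.

\emph{Extremal profiles.} We use the Wiener-Hopf factorization of $|p|$. For $\mu>0$, let $E(x)=e^{-x}$ and $J(x)=e^{-\mu x}/\sqrt{\pi x}$ for $x>0$, both vanishing for $x<0$. Their Laplace transforms at $\lambda$ are $(1+\lambda)^{-1}$ and $(\mu+\lambda)^{-1/2}$. Define
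\begin{equation*}
g(x)\equiv\int J(y)E(x-y)dy,\qquad k(x)\equiv\sqrt{1+\mu}\int J(y)E(x+y)dy .
\end{equation*}
Then $g$ is supported in $x\ge0$ with $\int ge^{-x}dx=1/(2\sqrt{1+\mu})$, while $k=e^{-x}$ for $x\ge0$. Both belong to $H^{1/2}$, and
\begin{equation}\label{extremal}
[g]^2=\frac{[k]^2}{1+\mu}=\int\frac{dp}{2\pi}\frac{|p|}{\sqrt{\mu^2+p^2}\,(1+p^2)}\le\frac12 .
\end{equation}

An $H^{1/2}$ function supported in a closed half line is a limit of test functions supported in the open half line, as one sees by translating, mollifying, and truncating. We apply this to $g$, and to the difference between $k$ and a fixed smooth function equal to $e^{-x}$ for $x\ge-1$ and to zero for $x\le-2$. The integrals of the approximants can be set to zero by adding a term $\Lambda^{-1}b(x/\Lambda)$, with $b$ a test function on the appropriate half line. The seminorm $[\,\cdot\,]$ of this term is $O(1/\Lambda)$, and its support recedes to infinity as $\Lambda\to\infty$. Taking $\mu$ small, we obtain smooth profiles with vanishing integrals and the following properties.
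\begin{itemize}
\item[(i)] $g_1$ has compact support in $x>0$, and $[g_1]^2/(\int g_1e^{-x}dx)^2\le2+\delta$.
\item[(ii)] $k_1$ vanishes far to the left, equals $e^{-x}$ in a neighborhood of $[0,\infty)$, and has $[k_1]^2\le\frac12+\delta$.
\end{itemize}
Here $\delta>0$ is arbitrarily small. Put $g_2(x)\equiv\int_x^\infty g_1$ and $k_2(x)\equiv\int_x^\infty k_1$. Then $g_2$ also has compact support in $x>0$, and $k_2$ also vanishes far to the left and equals $e^{-x}$ near $[0,\infty)$.

\emph{The record.} Consider
\begin{equation*}
\hat Z_T\equiv\hat\pi(T,g_{1T})+\hat\phi(T,Ag_{2T}).
\end{equation*}
It is localized at time $T$ in $\chi>T$. For large $T$ it therefore commutes with any given field smeared over a compact subset of $\mathcal C$. The coefficient of $\hat v$ in $\hat Z_T$ is $e^T(g_{1T}-g_{2T},F)$. Since $\int g_2e^{-x}dx=-\int g_1e^{-x}dx$, this coefficient tends to $2C\int g_1e^{-x}dx$. The coefficient of $\hat u$ tends to zero. By Eq.~(\ref{far}), the squared norm of the stable part tends to $[g_1]^2$. After normalization, a weak limit is a record $\hat v+\hat n$ with $\|\hat n\|_0^2\le(2+\delta)/4C^2$. A second weak limit as $\delta\to0$ gives $\|\hat n\|_0^2\le1/2C^2=1/4\epsilon_\infty$.

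\emph{The operator $\hat W$.} For $i=1,2$, let $a_i\equiv[1-e^xk_i(x)]F$ with $x=\chi-T$. For large $T$ these are test functions supported in $\chi<T$, and $c_i\equiv(a_i,F)\to1$. Thus
\begin{equation*}
\hat W_T\equiv-\frac{e^T}2\left[\frac{\hat\pi(T,a_1)}{c_1}+\frac{\hat\phi(T,Aa_2)}{c_2}\right]
\end{equation*}
belongs to $\mathcal L(\mathcal C)$. By Eq.~(\ref{field}), its unstable part is exactly $\hat u$. In its stable part we may replace $a_i$ by $a_i-F$. The radial profile of $e^T(F-a_i)$ is $k_i(x)e^\chi\psi(\chi)$. This tends to $Ck_i$ in $H^2$, since $e^\chi\psi\to C$, $\gamma\to1$, and $\gamma'\to0$. By Eq.~(\ref{far}), the squared norm of the stable part tends to $C^2[k_1]^2/4$. Taking weak limits as $T\to\infty$ and then as $\delta\to0$, we obtain $\hat W=\hat u+\hat w\in\mathcal L(\mathcal C)$ with $\|\hat w\|_0^2\le C^2/8=\epsilon_\infty/4$. Restoring $\Omega$ gives Eq.~(\ref{optimal}).

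\end{document}
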